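\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Tangential structures and computability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  Does a given closed smooth manifold admit an almost complex structure?  We
  show that in every dimension this can be decided by an algorithm.  We also
  determine exactly when one can decide whether a closed oriented $m$-manifold
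  immerses in $\R^{m+c}$, or carries $m-c$ independent vector fields: each
  problem is undecidable if and only if $c$ is even and $0<2c<m$.  For closed
  oriented manifolds, this settles the range of the immersion problem left open
  by Manin and Weinberger.
\end{abstract}
\maketitle

\section{Introduction}

Which closed manifolds are almost complex?  The question goes back to Hopf
\cite{Hopf} and Ehresmann \cite{Ehr}, and it is the first test that a candidate
complex or symplectic manifold has to pass.  It has mostly been answered one
dimension at a time.  There are criteria in dimensions $4$ and $6$
\cite{Wu,Ehr}, in dimension $8$ \cite{Heaps,MG}, in dimension $10$ under
additional hypotheses \cite{Thomas,Heaps}, and for special families such as
highly connected manifolds \cite{Yang}.  Massey \cite{Massey} identified some of
the obstructions in general.

To my knowledge, no procedure was known which answers the question in an
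arbitrary dimension, and there was reason to doubt that one exists.  \v Cadek,
Kr\v c\'al, Matou\v sek, Vok\v r\'inek and Wagner \cite{CKMVW} discovered that
unstable obstruction problems can encode Hilbert's tenth problem.  Manin
\cite{Manin} traced this phenomenon to the rational homotopy type of the target.
For even $n$, the space $SO(2n)/U(n)$ of complex structures on $\R^{2n}$ is on
the wrong side of his dividing line.  Its first nonzero rational $k$-invariant
belongs to $\pi_{2n-1}$, which has rank one, so by \cite[\S8]{Manin} the
extension problem for this target is undecidable on pairs of dimension $2n$.
Closed manifolds turn out to behave better.

\begin{thmA} \label{thmA}
  For every $n$, there is an algorithm which decides whether a closed oriented
  smooth $2n$-manifold has an almost complex structure inducing its orientation.
  More generally, it decides whether an oriented vector bundle of rank $2n$ over
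  such a manifold has a complex structure inducing its orientation.
\end{thmA}

The method applies to two other classical problems, the immersion problem and
the vector field problem (see \cite{ThomasVF} for the latter).  Here both kinds
of behavior occur.

\begin{thmA} \label{thmB}
  Fix $1 \leq c<m$, and consider the following questions about a closed oriented
  smooth $m$-manifold $M$.
  \begin{enumerate}[(i)]
  \item Does $M$ immerse smoothly in $\R^{m+c}$?
  \item Does $M$ carry $m-c$ everywhere linearly independent vector fields?
  \end{enumerate}
  Each is decidable if $c$ is odd or $m \leq 2c$.  Each is undecidable if $c$ is
  even and $m>2c$.
\end{thmA}

Some comments on the statements are in order.  Manin and Weinberger \cite{MW}
proved that (i) is decidable when $c$ is odd or $m<2c$, and that smooth
immersibility is undecidable when $c$ is even and $m \geq 4c$.  They left open
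the range in which $c$ is even and $2c \leq m<4c$.  What is new in (i) is this
range, which contains one decidable case, $m=2c$.  I do not know of an earlier
undecidability result for (ii).

The fundamental group of $M$ is arbitrary in both theorems.  Manifolds are
presented as in \cite{MW}, and bundles by simplicial classifying maps; see
\S\ref{S:tools}.  We do not give algorithms for nonorientable manifolds.

\subsection{Examples}
\begin{enumerate}[(a)]
\item It is undecidable whether a closed oriented $5$-manifold immerses in
  $\R^7$, and whether it has three independent vector fields.
\item For each $m \geq 5$, neither the least dimension of a Euclidean space in
  which $M$ immerses nor the largest number of independent vector fields on $M$
  is computable.  By testing all odd $c$, however, one can compute each of them
  with an error of at most $1$.
\item By Borman, Eliashberg and Murphy \cite{BEM}, a closed oriented
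  $(2n+1)$-manifold has a positive cooriented contact structure if and only if
  its structure group reduces to $U(n)$.  This is the easiest case of our
  method, and we will see that it is decidable as well.
\end{enumerate}

\subsection{Proof ideas}
The main idea of \cite{Manin} is that a product $H$ of Eilenberg--MacLane spaces
acts on a Postnikov stage rationally equivalent to it, once the torsion
obstructions have been killed by a multiplication map of $H$.  The fibers in our
problems need not be rational H-spaces.  In the decidable cases, however, the
failure only affects the top cell of the manifold.  We set aside the infinite
part of the last $k$-invariant and build Manin's action on the rest of the
tower.  The problem then becomes a congruence condition together with at most
one nonconstant polynomial equation.  For almost complex structures the equation
says that the top Chern class is the Euler class, as in the theorem of
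Sutherland \cite{Suth} and Thomas \cite{Thomas} comparing stable and unstable
complex structures.

This equation has degree up to $n$ and arbitrarily many unknowns, and general
equations of that size are undecidable.  But Poincar\'e duality forces it either
to be quadratic or to have the shape
\[xy=f(w_1,\ldots,w_s),\]
with congruence conditions on $x$ and $y$.  In dimension $8$, the product $xy$
comes from the term $c_1c_3$ in the criteria of \cite{Heaps,MG}.  Quadratic
equations are handled by a theorem of Siegel.  We show that equations of the
second kind are decidable for every $f$, using Ax's theorem on finite fields.

For undecidability, we write equations as Whitehead products, following
\cite{CKMVW} and \cite[\S8]{Manin}.  As in \cite{MW}, they express the relation
$e^2=p_{c/2}$ for a bundle of even rank $c$.  General position would place a
$2c$-complex encoding a system of equations in a manifold of dimension about
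$4c$.  To reach dimension $2c+1$, we first make the quadratic equations involve
disjoint sets of unknowns, so that each is carried by a closed $2c$-manifold.
The linear equations which tie them together are then imposed by surgery.

\subsection{Computational complexity}
The dimension is fixed throughout, so finite models of classifying spaces and of
their characteristic classes are regarded as part of the algorithm.  Several
steps are exhaustive searches, and we make no claim about running time.

\subsection{Structure of the paper}
The topology behind the algorithms is in \S\ref{S:char} and \S\ref{S:lifts}, and
it is made effective in \S\ref{S:tools}.  All of the number theory is in
\S\ref{S:H10}.  We give the algorithms in \S\ref{S:alg} and prove undecidability
in \S\ref{S:undec}.  Our questions are trivial for surfaces and can be answered
one component at a time.  So from now on $M$ is a closed, connected, oriented
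smooth manifold of dimension $m \geq 3$.

\section{Characteristic classes} \label{S:char}

Each of our problems asks whether a classifying map $f:M \to B$ lifts up to
homotopy along a fixed map $Y \to B$.  For immersions this is Hirsch's theorem
\cite{Hirsch}: when $c \geq 1$, $M$ immerses in $\R^{m+c}$ if and only if its
stable normal bundle lifts along $BSO(c) \to BSO$.  We begin by choosing
rational coordinates for the lifts.

\begin{defn}
  Let $Y \to B$ be a map of simply connected spaces of finite type.  A
  \emph{parametrization below degree $m$} is a factorization up to homotopy
  $Y \xrightarrow{\psi} Z \to B$ such that
  \begin{itemize}
  \item $Z \to B$ is the principal fibration induced by finitely many classes
    $\kappa_i \in H^{n_i+1}(B;\Z)$, $n_i \geq 2$, with fiber
    $H=\prod_i K(\Z,n_i)$;
  \item $\psi^*:H^j(Z;\Q) \to H^j(Y;\Q)$ is an isomorphism for $j<m$.
  \end{itemize}
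  Its space of \emph{relations} is $I=\ker(\psi^*:H^m(Z;\Q) \to H^m(Y;\Q))$.
\end{defn}

The Chern and Pontryagin classes of a complex bundle satisfy
$\sum_{a+b=2j}(-1)^ac_ac_b=(-1)^jp_j$.  Accordingly, define polynomials $C_k$
over $\Q$ in variables $p_1,p_2,\ldots$ and $x_1,x_3,\ldots$ by
\begin{equation} \label{Ck}
  C_k=x_k \quad (k\text{ odd}), \qquad
  C_{2j}=\frac12\Bigl((-1)^jp_j-\sum_{0<a<2j}(-1)^aC_aC_{2j-a}\Bigr).
\end{equation}
Give $p_j$ degree $4j$ and $x_k$ degree $2k$.  Then $C_k$ is homogeneous of
degree $2k$, and it expresses the rational class $c_k$ in terms of Pontryagin
classes and odd Chern classes.

\begin{prop} \label{params}
  The following maps have parametrizations below degree $m$.
  \begin{enumerate}[(a)]
  \item $BU(n) \to BSO(2n)$, with $m=2n$.  Here $Z=B \times H$, and $H$ is the
    product of the $K(\Z,2k)$ over odd $k<n$, with fundamental classes $x_k$.
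    If $n$ is odd, then $I=0$.  If $n$ is even, then $I$ is spanned by $C_n-e$,
    where $e$ is the Euler class.
  \item $BU(n) \to BSO(2n+1)$, with $m=2n+1$.  Here $I=0$.
  \item $BSO(c) \to B$, where $B$ is $BSO(m)$ or $BSO$, $c$ is even, and
    $c<m \leq 2c$.  Here $Z=B \times K(\Z,c)$, with fundamental class $x$.  The
    space $I$ is spanned by classes from $B$ together with, if $m=2c$, the class
    $x^2-p_{c/2}$.
  \item $BSO(c) \to B$, where $B$ is $BSO(m)$ or $BSO$, and $c<m$ is odd.  Here
    $I$ consists of classes from $B$.
  \end{enumerate}
\end{prop}
\begin{proof}
  The rational cohomology rings of $BU(n)$, $BSO(2r+1)$ and $BSO(2r)$ are
  \[\Q[c_1,\ldots,c_n], \qquad \Q[p_1,\ldots,p_r], \qquad
  \Q[p_1,\ldots,p_{r-1},e],\]
  with $p_r=e^2$ in the last case.

  In (a), define $\psi$ by $\psi^*x_k=c_k$.  Modulo decomposables,
  $\psi^*p_j=\pm2c_{2j}$.  If $n$ is odd, the generators of $H^*(Z;\Q)$ of degree
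  at most $2n$ therefore map to a system of polynomial generators of
  $H^*(BU(n);\Q)$, with $\psi^*e=c_n$.  If $n$ is even, the same holds after
  omitting $e$, and $\psi^*e=c_n=\psi^*C_n$.  For (b), use the same construction
  with all odd $k \leq n$.

  In (c), let $\psi^*x$ be the Euler class of $BSO(c)$.  Every $p_j$ of degree
  less than $m$ has $j<c/2$, so $\psi^*$ is an isomorphism below degree $m$.  In
  degree $m$ its kernel is spanned by the Euler class of $B$, if there is one,
  and by $x^2-p_{c/2}$, if $m=2c$.

  In (d), let the $\kappa_i$ be the integral classes $p_j$ with $2j>c$ and
  $4j \leq m$.  They vanish on $BSO(c)$, so a lift $\psi$ exists.  They are also
  among the polynomial generators of $H^*(B;\Q)$, so $H^*(Z;\Q)$ is the quotient
  of $H^*(B;\Q)$ by the ideal they generate.  Both claims follow.
\end{proof}

\section{The structure of the set of lifts} \label{S:lifts}

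Fix a parametrization $Y \xrightarrow{\psi} Z \to B$ below degree $m$.  We model
$H$ by an abelian topological group with identity $o$ which acts on $Z$, and
write $\chi_r:H \to H$ for multiplication by $r$.  The finitely generated group
\[\Lambda=[M,H]=\bigoplus_i H^{n_i}(M;\Z)\]
acts on $[M,Z]$.  It also acts transitively on the vertical homotopy classes of
lifts to $Z$ of any given map $M \to B$, if there are any.

Call a map $z:M \to Z$ \emph{admissible} if $z^*I=0$, and \emph{realizable} if
it lifts up to homotopy to $Y$.  Every realizable map is admissible.  A map
$M \to B$ lifts to $Y$ if and only if one of its lifts to $Z$ is realizable.

\begin{thm} \label{period}
  There is an integer $N>0$, depending only on the parametrization and on $m$,
  with the following property.  If $z:M \to Z$ is realizable, $h \in N\Lambda$,
  and $h \cdot z$ is admissible, then $h \cdot z$ is realizable.
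\end{thm}

\subsection{Multiplication maps}
The next two lemmas are versions of the constructions in \cite[\S3--4]{Manin}.
Because our coefficients are finite and the homotopy groups of $H$ are free, we
can name the multiplier explicitly.

\begin{lem} \label{kill}
  For a finite abelian group $A$ and a CW complex $U$, the map
  $\chi_{|A|} \times \id$ induces zero on $H^*(H \times U,o \times U;A)$.
\end{lem}
\begin{proof}
  Suppose first that $A=\F_\ell$ for a prime $\ell$.  By Serre \cite{Serre} and
  Cartan \cite{Cartan}, the algebra $H^*(H;\F_\ell)$ is generated by Steenrod
  operations applied to the fundamental classes.  Since $\chi_\ell^*$ kills the
  fundamental classes mod $\ell$, it kills all reduced cohomology.  The
  K\"unneth formula now gives the claim.

  In general, let $0 \to A' \to A \to A'' \to 0$ be exact, and assume the lemma
  for $A'$ and $A''$.  After pulling back by $\chi_{|A''|} \times \id$, a class
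  with coefficients in $A$ comes from one with coefficients in $A'$.  It is then
  killed by $\chi_{|A'|} \times \id$.
\end{proof}

\begin{lem} \label{action}
  Let $Q_t \to \cdots \to Q_0=Z$ be a tower of principal fibrations with fibers
  $K(A_i,d_i)$, where the $A_i$ are finite, and let $N=\prod_i|A_i|$.  Then there
  is a map $H \times Q_t \to Q_t$ which is the identity on $o \times Q_t$ and
  covers the map $(h,z) \mapsto \chi_N(h) \cdot z$.
\end{lem}
\begin{proof}
  For $t=0$, take the action of $H$ on $Z$.  Suppose that $a$ is such a map for
  $Q_{t-1}$, and consider
  \[H \times Q_t \to H \times Q_{t-1} \xrightarrow{a} Q_{t-1}.\]
  Over $o \times Q_t$, the identity is a lift of this composite to $Q_t$.  The
  only obstruction to extending the lift lies in
  $H^{d_t+1}(H \times Q_t,o \times Q_t;A_t)$.  By naturality and Lemma
  \ref{kill}, it vanishes after we precompose with $\chi_{|A_t|} \times \id$.
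\end{proof}

\subsection{The top cell}
\begin{proof}[Proof of Theorem \ref{period}]
  Let $\pi_i$ be the $i$th homotopy group of the homotopy fiber of $\psi$.  Since
  $Y$ and $Z$ are simply connected, $\psi$ has a Moore--Postnikov tower
  \begin{equation} \label{tower}
    Y \to \cdots \to P_{m-1} \to \cdots \to P_1 \to P_0=Z
  \end{equation}
  in which $P_i \to P_{i-1}$ is principal with fiber $K(\pi_i,i)$.  The $\pi_i$
  are finitely generated abelian groups.  We have $H^j(Z,Y;\Q)=0$ for $j<m$, so
  $\pi_i$ is finite for $i \leq m-2$ by the rational relative Hurewicz theorem.
  As $\dim M=m$, a map $M \to Z$ is realizable if and only if it lifts to
  $P_{m-1}$.

  Write $\pi_{m-1}=A \oplus \Z^r$ with $A$ finite, and factor the last stage as
  $P_{m-1} \to Q \to P_{m-2}$.  Here $Q \to P_{m-2}$ is principal with fiber
  $K(A,m-1)$, and $P_{m-1} \to Q$ is induced by classes
  $k_1,\ldots,k_r \in H^m(Q;\Z)$.  The map $Q \to Z$ is an isomorphism on
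  rational cohomology, and the $k_j$ vanish on $Y$.  Hence each $k_j$ is
  rationally the pullback of an element of $I$.

  It follows that if an admissible map lifts to $Q$, then the lift pulls each
  $k_j$ back to a torsion element of $H^m(M;\Z) \cong \Z$, that is, to zero.
  Thus a map $M \to Z$ is realizable if and only if it is admissible and lifts
  to $Q$.  By Lemma \ref{action}, the set of maps which lift to $Q$ is preserved
  by $N\Lambda$, where $N=|A|\prod_{i \leq m-2}|\pi_i|$.
\end{proof}

\section{Computational tools} \label{S:tools}

Following \cite[\S2.2]{MW}, a smooth manifold is presented by a triangulation
and a $C^1$ immersion in a Euclidean space which is polynomial, with rational
coefficients, on each simplex.  It is shown there that such presentations can be
enumerated, that every closed manifold has one, and that one can compute a
simplicial approximation to the Gauss map.

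By simplicial approximation, the maps between two finite complexes can be
enumerated up to homotopy, and a search will find a homotopy between two maps
whenever there is one.  In a parametrization below degree $m$, we replace $Y$
and $B$ by fixed finite complexes with $(m+2)$-connected maps to them.  This
changes neither the lifting problem for $M$ nor cohomology through degree $m$.
Starting from the Gauss map, a search then produces a simplicial map $M \to B$
classifying the tangent or stable normal bundle.

We also use simplicial sets with effective homology, through the following facts.
Compare \cite[\S5]{Manin}.

\begin{thm} \label{blocks}
  \begin{enumerate}[(a)]
  \item Given cocycles $\kappa_i$ on $B$, the space $Z$ has a model with
    effective homology in which the simplicial lifts of $f:M \to B$ are the
    tuples of cochains $z_i$ with $\delta z_i=f^*\kappa_i$.  Elements of
    $\Lambda$ act by adding cocycles \cite[\S3]{CKMVW2}.
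  \item For a map between simply connected simplicial sets with effective
    homology, one can compute any finite part of the Moore--Postnikov tower
    \cite[Theorem 3.3]{CKV}.
  \item Given a simplicial map $M \to P_{i-1}$ to a stage of this tower, one can
    decide whether it lifts to $P_i$, and compute a lift if so
    \cite[Prop.~3.7]{CKV}.  The other lifts are obtained by adding $i$-cocycles
    with coefficients in $\pi_i$.
  \end{enumerate}
\end{thm}

\begin{prop} \label{reduction}
  Fix a parametrization below degree $m$.  Suppose there is an algorithm which,
  given $M$, a simplicial map $z:M \to Z$ and a coset of $N\Lambda$ in $\Lambda$,
  decides whether the coset contains an $h$ such that $h \cdot z$ is admissible.
  Then it is decidable whether a map $f:M \to B$ lifts up to homotopy to $Y$.
\end{prop}
\begin{proof}
  Whether a single map $z$ is admissible is a computation in cohomology.  Whether
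  it is realizable can be decided by a finite search of the kind introduced by
  Brown \cite{Brown}.  Indeed, for $i \leq m-2$ the group $H^i(M;\pi_i)$ is
  finite.  Using Theorem \ref{blocks} on the tower \eqref{tower}, we can
  therefore compute inductively a finite list of lifts of $z$ to $P_i$ which
  meets every vertical homotopy class.  We then test whether some member of the
  list for $P_{m-2}$ lifts to $P_{m-1}$.

  Now let $f$ be given.  By linear algebra over $\Z$, we either find a lift
  $z:M \to Z$ or learn that there is none, in which case the answer is no.  For
  each of the finitely many cosets of $N\Lambda$, decide whether it contains an
  $h$ with $h \cdot z$ admissible.  If so, find one such $h$ by enumeration and
  test whether $h \cdot z$ is realizable.  By Theorem \ref{period}, the outcome
  does not depend on which $h$ was found.  So $f$ lifts if and only if one of
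  these tests succeeds.
\end{proof}

\section{Two variants of Hilbert's tenth problem} \label{S:H10}

\subsection{A decidable variant}
We quote three results.  Here $\Z_p$ denotes the $p$-adic integers, and
sentences are first-order sentences in the language of rings.

\begin{thm} \label{NT}
  There are algorithms which decide:
  \begin{enumerate}[(a)]
  \item whether one integer polynomial of degree at most $2$, in any number of
    variables, has an integer zero \textup{(Siegel \cite{Siegel}; see also
    \cite{GS})};
  \item whether a sentence holds in $\F_p$ for all primes $p$, and whether it
    holds for all but finitely many primes $p$ \textup{(Ax \cite{Ax})};
  \item whether a sentence holds in $\Z_p$, for a given prime $p$
    \textup{(Ax--Kochen \cite{AK}, and independently Ershov)}.
  \end{enumerate}
\end{thm}

The arithmetic content of Theorem \ref{thmA} is the following.

\begin{thm} \label{xy}
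  There is an algorithm which, given $f \in \Z[w_1,\ldots,w_s]$ and integers $a$,
  $b$ and $K \geq 1$, decides whether there are $x,y \in \Z$ and $w \in \Z^s$
  with
  \begin{equation} \label{HYP}
    xy=f(w), \qquad x \equiv a \pmod K, \qquad y \equiv b \pmod K. \tag{HYP}
  \end{equation}
\end{thm}

Without the congruences one could take $x=1$.  With them, we have to know which
residue classes contain divisors of values of $f$.  Let $G=(\Z/K)^\times$ and
$r=|G|$.

\begin{lem} \label{residues}
  Let $R \subseteq G$ be the set of residues of those positive integers $d$
  prime to $K$ for which $f$ has a zero mod $d$.  Then $R$ can be computed from
  $f$ and $K$.
\end{lem}
\begin{proof}
  Call a prime $p$ \emph{good} if $p \nmid K$ and $f$ has a zero mod $p$.  For
  each subgroup $\Gamma \subseteq G$, compute the minimal polynomial $g_\Gamma$
  of an algebraic integer generating the fixed field of $\Gamma$ in the $K$th
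  cyclotomic field.  A prime $p \nmid K\disc(g_\Gamma)$ has its residue in
  $\Gamma$ if and only if $g_\Gamma$ has a root mod $p$.  Thus $\Gamma$ contains
  the residues of all but finitely many good primes if and only if the sentence
  \[\sigma_\Gamma: \qquad (\exists w\; f(w)=0) \Longrightarrow
  (\exists t\; g_\Gamma(t)=0)\]
  holds in all but finitely many $\F_p$.  Subgroups with this property are
  closed under intersection.  By Theorem \ref{NT}(b) we can compute the smallest
  one, which we now call $\Gamma$.

  Next, search for an integer $E>0$ such that ``$\sigma_\Gamma$ or $E=0$'' holds
  in every $\F_p$.  Each good prime with residue outside $\Gamma$ divides
  $E\disc(g_\Gamma)$, so we can list the finite set $S$ of such primes.  Let
  $R_0$ be the set of residues of those numbers $\prod_{p \in S}p^{e_p}$, with
  $0 \leq e_p<r$, modulo which $f$ has a zero.  We claim that $R=\Gamma R_0$.

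  Suppose that $d$ is prime to $K$ and $f$ has a zero mod $d$.  Then every prime
  factor of $d$ is good, and those outside $S$ have residues in $\Gamma$.
  Reducing the exponents of the others mod $r$ does not change their
  contribution to the residue, and replaces their product by a divisor of it.
  So $R \subseteq \Gamma R_0$.

  Conversely, consider the residue classes which contain infinitely many good
  primes.  They lie in $\Gamma$, and by minimality they generate it.  Since
  $\Gamma$ is finite, each of its elements is the residue of a product of
  distinct good primes outside $S$.  The Chinese remainder theorem now gives
  $\Gamma R_0 \subseteq R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{xy}]
  If $f$ is the zero polynomial, then \eqref{HYP} is solvable exactly when $K$
  divides $a$ or $b$.  Assume that $f \neq 0$.

  We cannot hope to detect solutions with $x=0$, since these are integer zeros
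  of $f$.  However, any such solution gives rise to one with $x \neq 0$.  Indeed,
  suppose that $K \mid a$ and $f(w^0)=0$.  Choose $y \neq 0$ congruent to $b$,
  and choose $w \equiv w^0 \pmod{Ky}$ with $f(w) \neq 0$.  Then $x=f(w)/y$ is a
  nonzero multiple of $K$.  So it is enough to look for solutions with
  $x \neq 0$.

  A nonzero integer $x$ is part of a solution if and only if $x \equiv a \pmod K$
  and the congruence $f(w) \equiv bx \pmod{Kx}$ is solvable.  Let $d>0$ be the
  largest divisor of $x$ prime to $K$.  By the Chinese remainder theorem, these
  conditions say that $f$ has a zero mod $d$ and that for each prime $p \mid K$,
  \[\mathcal L_p(x): \qquad x \in a+K\Z_p \quad\text{and}\quad
  f(w) \in x(b+K\Z_p)\text{ for some }w \in \Z_p^s.\]
  The condition $\mathcal L_p(x)$ makes sense for all $x \in \Z_p$.  It is
  unchanged if $x$ is multiplied by an element of the group $1+K\Z_p$.  This
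  group contains the $r$th power of every unit of $\Z_p$.

  Let $\mathcal E$ be the finite set of numbers $\pm\prod_{p \mid K}p^{e_p}$ with
  $0 \leq e_p<r$, and choose an integer representative for each element of $R$.
  We claim that a solution with $x \neq 0$ exists if and only if there are
  $\varepsilon \in \mathcal E$ and a representative $\gamma$ such that
  \begin{equation} \label{local}
    \text{for each $p \mid K$, some nonzero $\tau_p \in \Z_p$ satisfies }
    \mathcal L_p(\varepsilon\gamma\tau_p^r).
  \end{equation}
  Given a solution, write $x=\varepsilon dt^r$, where $t$ is a product of powers
  of primes dividing $K$.  Then take $\gamma \equiv d \pmod K$ and $\tau_p=t$.
  Conversely, assume \eqref{local}.  Choose a positive $d \equiv \gamma \pmod K$
  modulo which $f$ has a zero, and set
  \[t=\prod_{p \mid K}p^{v_p(\tau_p)}, \qquad x=\varepsilon dt^r.\]
  For each $p \mid K$, the ratio
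  $x/(\varepsilon\gamma\tau_p^r)=(d/\gamma)(t/\tau_p)^r$ lies in $1+K\Z_p$.  So
  $\mathcal L_p(x)$ holds, and $x$ is part of a solution.

  By Lemma \ref{residues} we can list the pairs $(\varepsilon,\gamma)$, and by
  Theorem \ref{NT}(c) we can decide \eqref{local} for each.
\end{proof}

\subsection{An undecidable variant}
\begin{lem} \label{sep}
  Fix an integer $\mu \neq 0$.  No algorithm decides the solvability in integers
  of systems consisting of
  \begin{equation} \label{SEP}
    x_0y_0=\mu, \qquad x_iy_i+x_i'y_i'=0 \quad (i=1,\ldots,s) \tag{SEP}
  \end{equation}
  together with finitely many homogeneous linear equations, with integer
  coefficients, in these $4s+2$ unknowns.
\end{lem}
\begin{proof}
  By introducing unknowns for subexpressions, any Diophantine equation can be
  rewritten as a system of equations of the forms $z_j=1$, $z_j+z_k=z_l$ and
  $z_jz_k=z_l$.  Such systems are therefore undecidable, by the theorem of Davis,
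  Putnam, Robinson and Matiyasevich \cite{Mat}.

  Given one, impose $y_0=\mu x_0$, which forces $x_0=\pm1$.  For each unknown
  $z_j$, take a new index $i$, impose $y_i=x_i'=y_i'=0$, and let $x_i$ stand for
  $z_j$.  Replace $z_j=1$ by $z_j=x_0$, and keep the additive equations.  For
  each equation $z_jz_k=z_l$, take a new index $i$ and impose
  \[x_i=z_j, \qquad y_i=z_k, \qquad x_i'=z_l, \qquad y_i'=-x_0.\]
  The solutions with $x_0=1$ correspond to the solutions of the given system.
  Those with $x_0=-1$ are their negatives.
\end{proof}

\section{Deciding the existence of structures} \label{S:alg}

It remains to check the hypothesis of Proposition \ref{reduction} for the
parametrizations of Proposition \ref{params}.

\begin{proof}[Proof of Theorem \ref{thmA}]
  Let $\xi$ be the bundle, and use Proposition \ref{params}(a).  If $n$ is odd,
  every map is admissible and there is nothing to check.  Let $n$ be even.  We
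  must decide whether a given coset of $N\Lambda$ contains classes
  $x_k \in H^{2k}(M;\Z)$, for odd $k<n$, such that
  \begin{equation} \label{euler}
    \bigl\langle C_n(p(\xi),x)-e(\xi),[M] \bigr\rangle=0.
  \end{equation}
  Torsion does not affect this equation.  In coordinates on the free parts of
  the cohomology groups, it is a polynomial equation with computable rational
  coefficients, and each unknown is confined to a residue class mod $N$.

  Suppose first that $H^{2k}(M;\Q)=0$ for every odd $k<n/2$.  Since $n$ is even,
  Poincar\'e duality gives the same vanishing for odd $k>n/2$.  Only $x_{n/2}$
  can then occur in \eqref{euler}, and the equation has degree at most $2$.
  Parametrize the residue classes linearly, clear denominators, and apply
  Theorem \ref{NT}(a).

  Otherwise, let $k<n/2$ be the least odd number with $H^{2k}(M;\Q) \neq 0$.
  Consider a monomial of $C_n$ divisible by $x_{n-k}$.  The remaining factor has
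  degree $2k \equiv 2 \pmod 4$, so it contains some $x_j$ with $j \leq k$.  If
  $j<k$, the monomial vanishes rationally on $M$.  Hence $x_{n-k}$ enters
  \eqref{euler} only through the monomial $x_kx_{n-k}$.

  The coefficient of this monomial is $1$.  Indeed, the terms $a=k$ and $a=n-k$
  of \eqref{Ck} each contribute $1/2$.  The other odd values of $a$ give other
  monomials.  The even values contribute nothing, since for degree reasons $C_a$
  then has no monomial consisting of a single $x_j$.

  By Poincar\'e duality, we can choose dual bases for the free parts of
  $H^{2k}(M;\Z)$ and $H^{2n-2k}(M;\Z)$.  Let $u$ and $v$ be the first coordinates
  of $x_k$ and $x_{n-k}$.  Parametrize the residue classes of all the other
  coordinates by a tuple $w$ of unconstrained integers.  The problem becomes
  \[uv+F(u,w)=0, \qquad u \equiv u_0 \pmod N, \qquad v \equiv v_0 \pmod N,\]
  where $F$ is a rational polynomial not involving $v$.  Choose an integer $D>0$
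  and integer polynomials $f$ and $g$ with $DF(u,w)=ug(u,w)-f(w)$.  Replacing the
  unknown $v$ by $y=Dv+g(u,w)$ gives the equivalent problem
  \[uy=f(w), \qquad u \equiv u_0 \pmod N, \qquad
  y \equiv Dv_0+g(u,w) \pmod{DN}.\]
  Now put $K=DN$, and divide into cases according to the residues of $u$ and $w$
  mod $K$.  In each case the residue of $y$ is determined, and a substitution
  $w=w^0+Kw'$ leaves an instance of \eqref{HYP}.  Theorem \ref{xy} decides each
  of these finitely many instances.
\end{proof}

\begin{proof}[Proof of the decidable cases of Theorem \ref{thmB}]
  Take $B=BSO$ and the stable normal bundle for (i), and $B=BSO(m)$ and the
  tangent bundle for (ii).  Use Proposition \ref{params}(c) or (d).  A relation
  coming from $B$ has the same pullback under every $h \cdot z$, so it can be
  checked once.  The only other relation occurs when $c$ is even and $m=2c$.  It
  gives the single quadratic equation $\langle x^2-p_{c/2},[M] \rangle=0$, which
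  Theorem \ref{NT}(a) decides on each coset of $N\Lambda$.
\end{proof}

In Proposition \ref{params}(b) there are no relations at all.  This proves the
claim about contact structures made in the introduction.

\section{Undecidability of immersions and vector fields} \label{S:undec}

Fix an even $c \geq 2$ and $m>2c$.  For an oriented manifold $W$, let
$\theta(W):W \to BSO$ denote its stable normal bundle if we are proving Theorem
\ref{thmB}(i), and its stable tangent bundle if we are proving (ii).  We say
that a stable bundle \emph{reduces} if it lifts to $BSO(c)$.  We will use the
standard fact that $\theta(W \# W')$ is pulled back from
$\theta(W) \vee \theta(W')$ by the collapse map.

\subsection{One manifold for each quadratic equation}
The fiber of $BSO(c) \to BSO$ is the $(c-1)$-connected space $\Phi=SO/SO(c)$.
In the fibration
\[S^c \xrightarrow{\iota} \Phi \to SO/SO(c+1),\]
the base is $c$-connected, and rationally it is $(2c+2)$-connected.  Therefore
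$\iota$ generates $\pi_c(\Phi) \cong \Z$, the group $\pi_{2c-1}(\Phi)$ has rank
one, and the Whitehead product $[\iota,\iota]$ has infinite order.

Let $\Sigma$ be a closed $(c-1)$-connected smooth $2c$-manifold which has nonzero
signature and is parallelizable away from a point.  For $c=2$ take a K3 surface.
For $c \geq 4$, cap off a boundary connected sum of $E_8$ plumbings whose
boundary is the standard sphere \cite{KM}.  Then $\theta(\Sigma)$ is the
composite of a degree one map to $S^{2c}$ with some $\alpha \in \pi_{2c}(BSO)$.
By the signature theorem, $p_{c/2}(\alpha) \neq 0$.

A bundle of rank $c$ over $S^{2c}$ has $p_{c/2}=e^2=0$, so no nonzero multiple of
$\alpha$ reduces.  In other words, $\partial\alpha \in \pi_{2c-1}(\Phi)$ has
infinite order.  Replacing $\Sigma$ by a connected sum of copies of itself
multiplies $\alpha$, so we may assume that
\[\partial\alpha=\mu[\iota,\iota] \quad\text{for some integer }\mu \neq 0.\]
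We fix $\Sigma$, $\alpha$ and $\mu$ once and for all.  Let
$\Phi \to Y_\alpha \to S^{2c}$ be the pullback of the fibration $BSO(c) \to BSO$
along $\alpha$.  A map $g$ into $S^{2c}$ lifts to $Y_\alpha$ if and only if
$\alpha g$ reduces.  Since $c+1<2c$, the class $\iota$ identifies
$H_c(Y_\alpha)$ with $\Z$.

Now take a system as in Lemma \ref{sep}, with this $\mu$.  Set
\[V_0=\Sigma \# (S^c \times S^c), \qquad
V_i=(S^c \times S^c) \# (S^c \times S^c) \quad (1 \leq i \leq s).\]
Up to homotopy, $V_i$ is a wedge of $c$-spheres with one $2c$-cell.  We name and
orient the spheres so that the attaching maps are
\[\omega+[a_0,b_0] \quad\text{for }V_0, \qquad
[a_i,b_i]+[a_i',b_i'] \quad\text{for }V_i,\ i \geq 1,\]
where $\omega$ involves only the spheres of $\Sigma$.  Let $g_0:V_0 \to S^{2c}$
collapse the $c$-skeleton, and let $g_i$ be constant for $i \geq 1$.  Then
$\theta(V_i) \simeq \alpha g_i$ for all $i$.

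Put $L=\bigoplus_i H_c(V_i)$.  We identify an assignment of integers to the
unknowns with a homomorphism $\zeta:L \to \Z$ which vanishes on $H_c(\Sigma)$, by
letting $x_i,y_i,x_i',y_i'$ be the values of $\zeta$ on $a_i,b_i,a_i',b_i'$.

\begin{lem} \label{block}
  An assignment $\zeta$ satisfies the $i$th equation of \eqref{SEP} if and only
  if $g_i$ has a lift $V_i \to Y_\alpha$ which induces $\zeta$ on $H_c(V_i)$.
\end{lem}
\begin{proof}
  Over the $c$-skeleton, a lift is a map to $\Phi$, and up to homotopy there is
  exactly one inducing $\zeta$.  Since
  $\pi_{2c}(Y_\alpha,\Phi) \cong \pi_{2c}(S^{2c})$, it extends to a lift over the
  top cell if and only if it takes the attaching map to
  $\deg(g_i)\,\partial\alpha$.  It is nullhomotopic on the spheres of $\Sigma$,
  so it kills $\omega$.  By bilinearity of the Whitehead product, the condition is
  \[x_0y_0[\iota,\iota]=\mu[\iota,\iota] \quad (i=0), \qquad
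  (x_iy_i+x_i'y_i')[\iota,\iota]=0 \quad (i \geq 1).\]
  The lemma follows because $[\iota,\iota]$ has infinite order.
\end{proof}

\subsection{Imposing the linear equations}
Choose linearly independent $\lambda_1,\ldots,\lambda_t \in L$ such that a
homomorphism $L \to \Z$ kills all the $\lambda_k$ exactly when it vanishes on
$H_c(\Sigma)$ and satisfies the linear equations of the system.  Form a complex
$X$ from $\bigvee_i V_i$ by attaching a $(c+1)$-cell to the $c$-skeleton along
each $\lambda_k$.  Let $g:X \to S^{2c}$ be $g_i$ on $V_i$ and constant on the new
cells.  Simplicial models of $X$ and $g$ can be computed from the system, using
fixed models of $V_0$ and $V_1$ and simplicial mapping cones.

\begin{defn}
  A \emph{carrier} of the system is a closed connected oriented smooth manifold
  $M$ with maps $\rho:M \to X$ and $j_i:V_i \to M$ such that
  \begin{enumerate}[(1)]
  \item $\theta(M) \simeq \alpha g\rho$;
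  \item each $\rho j_i$ is homotopic to the inclusion $V_i \to X$;
  \item the map $L \to H_c(M;\Q)$ induced by the $j_i$ kills every $\lambda_k$.
  \end{enumerate}
\end{defn}

\begin{lem} \label{equiv}
  If $M$ is a carrier, then $\theta(M)$ reduces if and only if the system has a
  solution.
\end{lem}
\begin{proof}
  Given a solution $\zeta$, Lemma \ref{block} provides a lift of $g$ over
  $\bigvee_i V_i$.  It extends over the $(c+1)$-cells, since it sends their
  attaching maps to $\zeta(\lambda_k)\iota=0$ in $\pi_c(\Phi)$.  Thus $\alpha g$
  reduces, and by (1) so does $\theta(M)$.

  Conversely, if $\theta(M)$ reduces, then $g\rho$ lifts to $Y_\alpha$.  Let
  $\zeta$ be the resulting composite $L \to H_c(M) \to H_c(Y_\alpha)=\Z$.  By (3),
  $\zeta$ vanishes on $H_c(\Sigma)$ and satisfies the linear equations.  By (2)
  and homotopy lifting, each $g_i$ has a lift inducing $\zeta$.  So $\zeta$
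  satisfies \eqref{SEP} by Lemma \ref{block}.
\end{proof}

\begin{lem} \label{carrier}
  The system has a carrier of dimension $m$, and one can be computed.
\end{lem}
\begin{proof}
  Start with the connected sum
  \[M_0=(V_0 \times S^{m-2c}) \# \cdots \# (V_s \times S^{m-2c}),\]
  formed away from the submanifolds $V_i \times *$.  Collapsing to the wedge and
  projecting gives a map $\rho_0:M_0 \to \bigvee_i V_i \subseteq X$.  Together
  with the inclusions of the $V_i \times *$, it satisfies (1) and (2).

  The complement $U$ of the $V_i \times *$ is the connected sum of the manifolds
  $V_i \times \R^{m-2c}$.  It is $(c-1)$-connected, and parallel copies of the
  $V_i$ identify $\pi_c(U)=H_c(U)$ with $L$.  Since $m>2c$, we can represent the
  $\lambda_k$ by disjoint embedded $c$-spheres in $U$.

  The map $\rho_0:M_0 \to X$ is nullhomotopic on each of these spheres.  By (1),
  a nullhomotopy gives a stable framing of the normal bundle of the sphere.  This
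  bundle has rank $m-c>c$, so the stable framing comes from an actual one.  We
  perform surgery using these framings, as usual for normal maps
  \cite[Ch.~1]{Wall}.  The result is a cobordism $T$ from $M_0$ to a connected
  manifold $M$, and an extension $\rho_T:T \to X$ of $\rho_0$ with
  $\theta(T) \simeq \alpha g\rho_T$.  Let $\rho=\rho_T|_M$.  The surgeries took
  place in $U$, so $T$ contains the cylinders $V_i \times * \times [0,1]$.  Their
  upper ends define the maps $j_i$, and (1) and (2) hold.

  The $\lambda_k$ vanish in $H_c(T)$.  To prove (3) it is thus enough to show
  that $H^c(T;\Q) \to H^c(M;\Q)$ is onto, or equivalently that
  $H^{c+1}(T,M;\Q) \to H^{c+1}(T;\Q)$ is injective.  Up to homotopy, $T$ is
  obtained from $M$ by attaching $(m-c)$-cells, so this is clear if $m>2c+1$.  If
  $m=2c+1$, Poincar\'e--Lefschetz duality identifies the composite
  \[H^{c+1}(T,M;\Q) \to H^{c+1}(T;\Q) \to H^{c+1}(M_0;\Q),\]
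  up to sign, with the boundary map $H_{c+1}(T,M_0;\Q) \to H_c(M_0;\Q)$.  This
  sends the cores of the handles, which form a basis, to the $\lambda_k$.  These
  are independent in $H_c(M_0;\Q)$, because their images in
  $H_c(\bigvee_i V_i;\Q)$ are.  So the composite is injective, and (3) follows.

  To compute a carrier we do not need to carry out this construction.  We
  enumerate closed connected oriented $m$-manifolds, together with simplicial
  maps $\rho$ and $j_i$ and simplicial homotopies witnessing (1) and (2), and
  test (3) by linear algebra.  Since a carrier exists, the search ends.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of the undecidable cases of Theorem \ref{thmB}]
  For (i), let $\theta$ be the stable normal bundle and compute a carrier $M$ of
  dimension $m$.  By Hirsch's theorem and Lemma \ref{equiv}, $M$ immerses in
  $\R^{m+c}$ if and only if the system is solvable.  This is undecidable by Lemma
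  \ref{sep}.

  For (ii), let $\theta$ be the stable tangent bundle.  If an oriented
  $m$-manifold has $m-c$ independent vector fields, then its stable tangent
  bundle reduces.  We have to arrange for the converse to hold.

  Suppose that $m$ is even.  Then $m-1>2c$, so we can compute a carrier $M$ of
  dimension $m-1$.  If $\theta(M)$ is represented by a bundle $E$ of rank $c$,
  then $TM \oplus \R$ and $E \oplus \R^{m-c}$ are stably isomorphic.  Their rank
  exceeds $\dim M$, so they are isomorphic.  Hence $M \times S^1$ has $m-c$
  independent vector fields if and only if the system is solvable.

  Suppose that $m$ is odd.  There is a carrier $M'$ of dimension $m$ with a
  connected double cover $\widetilde M$ which, with the composite map to $X$, is
  also a carrier.  Indeed, given any carrier $M$, take
  \[M'=M \# (S^1 \times S^{m-1}), \qquad
  \widetilde M=M \# M \# (S^1 \times S^{m-1}).\]
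  The maps $j_i$ can be moved off a disk in $M$ and then lifted to one copy of
  its complement.  Removing the disk does not change $H_c$, so (3) persists.  Such
  a pair can be found by the search used in Lemma \ref{carrier}.

  If $\widetilde M$ has $m-c$ independent vector fields, then the system is
  solvable by Lemma \ref{equiv}.  Conversely, if it is solvable, then $TM'$ is
  stably isomorphic to $E \oplus \R^{m-c}$ for some $E$ of rank $c$.  Since
  $SO/SO(m)$ is $(m-1)$-connected, the stable homotopy lifts over the
  $(m-1)$-skeleton of $M'$ to a homotopy between the two classifying maps to
  $BSO(m)$.  The obstruction to extending it lies in
  \[H^m(M';\pi_m(BSO(m))) \cong \pi_m(BSO(m))\]
  and vanishes in $\pi_m(BSO)$.  It is therefore a multiple of $[TS^m]$, which
  has order at most $2$ because $m$ is odd.  Passing to $\widetilde M$ doubles
  the obstruction.  So $T\widetilde M$ is the pullback of $E \oplus \R^{m-c}$,
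  and $\widetilde M$ has $m-c$ independent vector fields.
\end{proof}

\end{document}
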